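# The tight Aleksandrov–Clark extension and polynomial density in de Branges–Rovnyak spaces on the ball

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jury and Martin proved that the Aleksandrov–Clark functional of a contractive multiplier $b$ of the Drury–Arveson space has a tight extension, and they gave several characterizations of quasi-extreme multipliers. We show that if $b$ is not quasi-extreme, the free function $B$ attached to the tight extension satisfies $B^*B+A^*A=I$ with $A$ outer. It follows that the polynomials are dense in the de Branges–Rovnyak space of $b$, and that in two or more variables the tight extension is an average of Clark functionals of inner functions. The factorization and density theorems hold in every normalized complete Pick space. We also show that the factorization fails for general free functions, answering a question of Popescu, and that a free extreme point need not be column extreme, answering a question of Jury and Martin.

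## 1. Introduction

Let $H^2_d$ be the Drury–Arveson space, with kernel $k(z,w)=(1-\langle z,w\rangle)^{-1}$ on the unit ball of $\mathbb C^d$. Let $b$ be a contractive scalar multiplier that is not a unimodular constant. Its de Branges–Rovnyak space $\mathcal H(b)$ has kernel $(1-b(z)\overline{b(w)})k(z,w)$.

Let $\mathcal L_d$ be the algebra of left multipliers of the full Fock space, generated by the creation operators $L_1,\dots,L_d$. An element of $\mathcal L_d$ is *inner* if it is an isometry and *outer* if it has dense range. A *lift* of $b$ is a contraction $B\in\mathcal L_d$ that becomes $b$ when the variables are allowed to commute.

The Clark functional $\mu_b$ is a positive functional on the operator system spanned by the symmetrized monomials in $L_1,\dots,L_d$. An *extension* of $\mu_b$ is a positive extension to the operator system spanned by all monomials. The multiplier $b$ is *quasi-extreme* if, in the GNS space of $\mu_b$, the identity lies in the closed span of the nonconstant symmetrized monomials.

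### Previous results

Continuing Jury's work [J], Jury and Martin [JM1] proved that $\mu_b$ always has a canonical *tight* extension $\nu_b$. They also gave a list of conditions equivalent to quasi-extremity. In particular, for $d\ge2$,
$$b\text{ is not quasi-extreme}\iff b\in\mathcal H(b)\iff\mu_b\text{ has more than one extension}.$$
The main later results are as follows.

* The multiplier $b$ is not quasi-extreme if and only if $M_b^*M_b+M_a^*M_a\le I$ for some multiplier $a\ne0$ [JM2].
* Extensions of $\mu_b$ correspond bijectively to lifts $B$ of $b$, through their free Clark functionals $\mu_B$ [JM3]. We call the lift with $\mu_B=\nu_b$ the *tight lift*.
* Hartz [H] proved that $b$ is quasi-extreme if and only if it is an extreme point of the multiplier ball.

For $d=1$, Sarason's theory [S] has two further parts. A non-extreme $b$ has a Pythagorean mate $a$, with $|a|^2+|b|^2=1$ on the circle, and the polynomials are dense in $\mathcal H(b)$. For $d\ge2$, polynomial density is recorded as open by Aleman and Dahlin [AD, §1].

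For free functions, Jury and Martin [JM5] related the existence of a mate to the density of free polynomials, and settled the rational case. They showed that the general case is equivalent to a question left open by Popescu [P3]: must a positive multi-Toeplitz operator with a nonzero factorable minorant be factorable? They also asked whether every extreme point of the unit ball of $\mathcal L_d$ is column extreme.

### New results

**Theorem A.** *Let $d<\infty$, and let $b$ be a contractive scalar multiplier of $H^2_d$ that is not a unimodular constant. The following are equivalent.*

* *(a) $b$ is not quasi-extreme.*
* *(b) The polynomials form a dense subspace of $\mathcal H(b)$.*
* *(c) Some lift $B$ of $b$ satisfies $B^*B+A^*A=I$ for a nonzero $A\in\mathcal L_d$.*
* *(d) The tight lift $B$ satisfies $B^*B+A^*A=I$ for an outer $A\in\mathcal L_d$.*

*If $d\ge2$, they are also equivalent to each of the following.*

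* *(e) $b$ has more than one inner lift.*
* *(f) $\nu_b$ is not an extreme point of the set of extensions of $\mu_b$.*

*When $d\geq2$ and these conditions hold, there is a norm-continuous family $(B_\lambda)_{|\lambda|=1}$ of distinct inner lifts of $b$ such that*
$$\nu_b=\int_{\mathbb T}\mu_{B_\lambda}\,dm(\lambda),\tag{1}$$
*where $m$ is normalized arc length.*

Formula (7) below gives the tight lift explicitly. Theorem A is deduced from Theorems 2 and 4, which hold for column-valued multipliers of any normalized complete Pick space. Theorem 2 also gives the following result, which covers the Dirichlet space with its complete Pick norm.

**Corollary B.** *Let $\mathcal H$ be a complete Pick space on a finite-dimensional ball with kernel $\sum_n c_n\langle z,w\rangle^n$, where $c_0=1$ and all $c_n>0$. A contractive multiplier $b$ of $\mathcal H$ is non-extreme if and only if the polynomials form a dense subspace of $\mathcal H(b)$.*

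Theorem A cannot be obtained from a corresponding statement about arbitrary free functions, because both questions above have negative answers. Let $R_j$ denote the right creation operators. Call $T$ *multi-Toeplitz* if $R_i^*TR_j=\delta_{ij}T$ for all $i,j$.

**Theorem C.** *Let $2\le d\le\infty$.*

1. *There is a bounded multi-Toeplitz operator $T$ such that $T\ge A_0^*A_0$ for some nonzero $A_0\in\mathcal L_d$, but $T\neq A^*A$ for every $A\in\mathcal L_d$. Moreover $T=I-B^*B$ for some $B\in\mathcal L_d$, and the free polynomials are not dense in $\mathcal H(B)$.*
2. *There is an extreme point $B$ of the unit ball of $\mathcal L_d$ such that $B^*B+A^*A=I$ for some nonzero $A\in\mathcal L_d$. In particular, $B$ is not column extreme.*

The idea of the main proof is short. Choose a contractive column $\binom BA$ with $B$ a lift of $b$ and $|A(0)|$ as large as possible. Suppose it has a common right factor $\theta$, so that $B=B'\theta$ and $A=A'\theta$. Then $\binom{\theta B'}{A'}$ is another competitor, because $\theta B'$ and $B'\theta$ lift the same function. Maximality forces $\theta$ to be constant.

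This argument needs $\theta$ to be scalar. The paper [JM1] also treats square operator-valued multipliers, and we make no claim about multipliers with more than one column.

## 2. Preliminaries

Inner products are linear in the first variable. Let $1\le d\le\infty$. The Fock space $\mathcal F$ consists of the formal series $f=\sum_\alpha f_\alpha Z^\alpha$ in noncommuting variables $Z_j$ with square-summable coefficients. We write $f(0)$ for the constant term, $L_jf=Z_jf$ and $R_jf=fZ_j$.

Let $\mathcal E\ne0$ be a separable Hilbert space. A *free column* is a bounded operator $B:\mathcal F\to\mathcal F\otimes\mathcal E$ that intertwines the $R_j$. It acts as left multiplication by the series $B1$, with which we identify it. The scalar free columns form $\mathcal L_d$.

A *normalized complete Pick space* is a Hilbert function space $\mathcal H$ on a set $X$ with kernel
$$k(x,y)=\frac1{1-\beta(x)\beta(y)^*}.$$
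Here $\beta(x)=(\beta_1(x),\beta_2(x),\dots)$ is a row of length $d$ and norm less than $1$, and $\beta(x_0)=0$ for some point $x_0$. The constant $1=k(\cdot,x_0)$ is a unit vector. If $E$ is the projection onto the constants, then $M_\beta M_\beta^*=I-E$. For $H^2_d$ we take $\beta(z)=z$ and $x_0=0$.

The map
$$\pi:\mathcal F\to\mathcal H,\qquad(\pi f)(x)=\sum_\alpha f_\alpha\beta(x)^\alpha,$$
is a coisometry with $(\pi f)(x_0)=f(0)$. We also write $\pi$ for $\pi\otimes I$. For a free column $B$ we have $\pi(Bf)=\pi(B)\pi(f)$. Hence $\pi(B)$ is a multiplier of norm at most $\|B\|$. A *lift* of $b$ is a contractive free column $B$ with $\pi(B)=b$.

For a contraction $M$, put $D=(I-M^*M)^{1/2}$ and $D_*=(I-MM^*)^{1/2}$, so that $D_*M=MD$. The space $\mathcal H(M)$ is $\operatorname{ran}D_*$, normed so that $D_*$ maps $\overline{\operatorname{ran}}\,D_*$ unitarily onto it. We write $\mathcal H(b)=\mathcal H(M_b)$, with norm $\|\cdot\|_b$. By Douglas' lemma, $\varepsilon\langle\cdot,f\rangle f\le I-M_bM_b^*$ holds exactly when $f\in\mathcal H(b)$ and $\|f\|_b^2\le1/\varepsilon$.

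We use four standard results.

**(F1) Beurling's theorem and inner–outer factorization** [P2, DP1]. Let $\Gamma\subset\mathcal F\otimes\mathcal E$ be a closed subspace invariant under all $R_j$. If its wandering space $\Gamma\ominus\bigoplus_jR_j\Gamma$ is one-dimensional, then $\Gamma=\Psi\mathcal F$ for an inner (isometric) free column $\Psi$. Every nonzero free column equals $\Psi F$ with $\Psi$ an inner free column and $F\in\mathcal L_d$ outer.

**(F2) Lifting** [P1, DP2]. Every contractive multiplier $\mathcal H\to\mathcal H\otimes\mathcal E$ has a lift.

**(F3) Leech's theorem** [BTV]. If operator-valued multipliers $\chi,\varphi$ of $\mathcal H$ with the same target satisfy $M_\chi M_\chi^*\le M_\varphi M_\varphi^*$, then $\chi=\varphi c$ for a contractive multiplier $c$.

**(F4) Factorization** [P3]. A bounded multi-Toeplitz operator $T\ge\varepsilon I$, with $\varepsilon>0$, equals $B^*B$ for some $B\in\mathcal L_d$.

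## 3. An extremal problem

In Sections 3–5, $\mathcal H$ is a normalized complete Pick space and $b:\mathcal H\to\mathcal H\otimes\mathcal E$ is a contractive multiplier. Put
$$\delta=\inf\{\|u\|^2-\|bu\|^2:\ u\in\mathcal H,\ u(x_0)=1\}.$$
For scalar multipliers of $H^2_d$, the next lemma is essentially contained in [JM2]. We give a short proof of the general case.

**Lemma 1.**

1. *We have $\delta>0$ if and only if $b\in\mathcal H(b)$. In that case $\delta=(1+\|b\|_b^2)^{-1}$.*
2. *If $a$ is a scalar multiplier and $\binom ba$ is contractive, then $|a(x_0)|^2\le\delta$. If $\delta>0$, there is such an $a$ with $a(x_0)=\sqrt\delta$.*
3. *If $\binom BA$ is a contractive free column with $\pi(B)=b$ and $0\ne A\in\mathcal L_d$, then $\delta>0$.*

*Proof.* If $b=0$, then $\delta=1$ and we take $a=1$. Assume $b\neq0$. Testing with $u=1$ gives $\delta<1$. Write $M=M_b$.

(1) Let $0<t<1$ and $\varepsilon=t/(1-t)$, so that $(I-tE)^{-1}=I+\varepsilon E$. Then
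$$t\le\delta\iff M^*M\le I-tE\iff M(I+\varepsilon E)M^*\le I.\tag{2}$$
The last two conditions both say that $M(I-tE)^{-1/2}$ is a contraction. Since $MEM^*=\langle\cdot,b\rangle b$, they hold exactly when $b\in\mathcal H(b)$ and $\|b\|_b^2\le(1-t)/t$. This proves (1).

(2) If $u(x_0)=1$, then $|a(x_0)|^2\le\|au\|^2\le\|u\|^2-\|bu\|^2$. This gives the bound.

Now suppose $\delta>0$, and put $r=\sqrt\delta$ and $s=\sqrt{1-\delta}$. Take $t=\delta$ in (2) and substitute $E=I-M_\beta M_\beta^*$. This gives
$$MM^*\le s^2I+r^2MM_\beta M_\beta^*M^*.$$
By (F3), $b=sc_1+rb\beta c_2$ for a contractive column $\binom{c_1}{c_2}$. Put $\psi=\beta c_2$. Then $\psi$ is scalar, $\psi(x_0)=0$, the column $\binom{c_1}\psi$ is contractive, and $b(1-r\psi)=sc_1$.

Let $a=(r-\psi)/(1-r\psi)$, so that $a(x_0)=r$. Every $u\in\mathcal H$ can be written as $(1-r\psi)v$ with $v\in\mathcal H$, and then
$$\|u\|^2-\|au\|^2=s^2\big(\|v\|^2-\|\psi v\|^2\big)\ge s^2\|c_1v\|^2=\|bu\|^2 .$$

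(3) Let $A_0$ be the outer factor of $A$. Then $\binom B{A_0}$ is contractive, and $A_0(0)\ne0$ because $A_0$ has dense range. Apply (2) to $\pi(A_0)$. ∎

## 4. The extremal lift and polynomial density

**Theorem 2.** *Suppose $b\in\mathcal H(b)$. There is a contractive free column $\Psi=\binom BA$ with $\pi(B)=b$, $A\in\mathcal L_d$ and $A(0)=\sqrt\delta$. For every such column, $A$ is outer and*
$$B^*B+A^*A=I.$$
*The polynomials in $\beta_1,\beta_2,\dots$ with coefficients in $\mathcal E$ form a dense subspace of $\mathcal H(b)$.*

*Proof.* Lemma 1 gives $\delta>0$. The existence of $\Psi$ follows from Lemma 1(2) and (F2).

*Step 1: a graph.* Since $A(0)\neq0$, the formal series $\Phi=BA^{-1}$ is defined. Let
$$\Gamma=\{(y,x)\in(\mathcal F\otimes\mathcal E)\oplus\mathcal F:\ y=\Phi x\text{ as formal series}\}.$$
Applying Beurling's theorem to such a graph is an idea of Sarason, used in the free setting in [JM4].

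Each coefficient of $y-\Phi x$ depends continuously on $(y,x)$, so $\Gamma$ is closed. It is invariant under the $R_j$ and contains $\Psi\mathcal F$.

Suppose $(y,x)\in\Gamma$ and $x(0)=0$. Then $y(0)=0$, so $x=\sum_jx_jZ_j$ and $y=\sum_jy_jZ_j$. Comparing words that end in the letter $j$ gives $y_j=\Phi x_j$. Hence $(y,x)\in\bigoplus_jR_j\Gamma$.

The functional $(y,x)\mapsto x(0)$ is therefore injective on the wandering space of $\Gamma$. That space is nonzero because $\Psi1\in\Gamma$ has a nonzero constant term. By (F1),
$$\Gamma=\Psi'\mathcal F\quad\text{for an inner column }\Psi'=\binom{B'}{A'}.$$

*Step 2: moving the common factor.* Put $\theta=\Psi'^*\Psi$. Since $\Psi\mathcal F\subset\Psi'\mathcal F$, we have $\Psi=\Psi'\theta$. Both columns intertwine the $R_j$ and $\Psi'$ is injective, so $\theta$ is a contraction in $\mathcal L_d$. The free column
$$\binom{\theta B'}{A'}=\begin{pmatrix}\theta\otimes I_{\mathcal E}&0\\0&I\end{pmatrix}\Psi'$$
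is contractive. Because $\pi(\theta)$ is a scalar function,
$$\pi(\theta B')=\pi(\theta)\pi(B')=\pi(B'\theta)=b.$$
Lemma 1(2) now gives
$$|A'(0)|^2\le\delta=|A(0)|^2=|A'(0)|^2|\theta(0)|^2.$$
As $\delta>0$, we get $|\theta(0)|\ge1$. But $\|\theta1\|\le1$, so $\theta$ is a unimodular constant. Hence
$$\Psi\text{ is inner}\quad\text{and}\quad\Psi\mathcal F=\Gamma.\tag{3}$$

Next write $A=\Theta A_0$ with $\Theta$ inner and $A_0$ outer. The column $\binom B{A_0}$ is contractive, so $|A_0(0)|^2\le\delta=|\Theta(0)|^2|A_0(0)|^2$. Thus $\Theta$ is constant and $A$ is outer.

*Step 3: density.* Define a linear map $\Phi^*$ from $\mathcal E$-valued free polynomials to scalar free polynomials by
$$\Phi^*(Z^\gamma e)=\sum_{\alpha\alpha'=\gamma}\langle e,\Phi_\alpha\rangle Z^{\alpha'}\qquad(e\in\mathcal E).$$
The equation $y=\Phi x$ says exactly that $\langle y,p\rangle=\langle x,\Phi^*p\rangle$ for all such polynomials $p$. Therefore
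$$K:=\Gamma^\perp=\overline{\{(p,-\Phi^*p):\ p\text{ an }\mathcal E\text{-valued free polynomial}\}}.\tag{4}$$

Define $\Lambda:K\to\mathcal H\otimes\mathcal E$ by $\Lambda(y,x)=\pi y$. By (3), the projection onto $K$ is $I-\Psi\Psi^*$, whose upper left corner is $I-BB^*$. Since $\pi B=M_b\pi$ and $\pi\pi^*=I$,
$$\Lambda\Lambda^*=\pi(I-BB^*)\pi^*=I-M_bM_b^*.$$
By polar decomposition, $\Lambda$ is a coisometry of $K$ onto $\mathcal H(b)$. It therefore maps the dense subspace in (4) onto a dense subspace of $\mathcal H(b)$. Since $\Lambda(p,-\Phi^*p)=\pi p$, this subspace consists exactly of the $\mathcal E$-valued polynomials in the $\beta_j$. ∎

Let $P=\pi^*\pi$ be the projection onto $(\ker\pi)^\perp$, and note that $P1=1$. Choose $u_n\in\mathcal H$ with $u_n(x_0)=1$ and $\|u_n\|^2-\|bu_n\|^2\to\delta$. Put $f_n=\pi^*u_n$, so that $f_n(0)=1$.

**Lemma 3.** *In the setting of Theorem 2,*
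$$\|(I-P)\Psi f_n\|\to0.\tag{5}$$
*Coefficient by coefficient,*
$$\pi^*u_n\to\sqrt\delta\,A^{-1},\qquad\pi^*(bu_n)\to\sqrt\delta\,BA^{-1}.\tag{6}$$
*In particular, $\Psi$ is uniquely determined by $b$.*

*Proof.* We have $\|f_n\|=\|u_n\|$ and $PBf_n=\pi^*(bu_n)$. The constant term of $Af_n$ is $\sqrt\delta$. Since $\Psi$ is inner,
$$\|u_n\|^2-\|bu_n\|^2=\delta+\|Af_n-\sqrt\delta\|^2+\|(I-P)Bf_n\|^2 .$$
So $Af_n\to\sqrt\delta$ and $(I-P)Bf_n\to0$ in norm, which gives (5).

Multiplication by a fixed formal series preserves coefficientwise convergence. Applying this to $f_n=A^{-1}(Af_n)$ and $Bf_n=\Phi(Af_n)$ gives (6). The sequences in (6) do not depend on the choice of $\Psi$, which proves uniqueness. ∎

We call $B$ the *extremal lift* of $b$.

For $\mathcal H=H^2_d$ with $d<\infty$, the series in the range of $\pi^*$ are *symmetric*: their coefficients are unchanged when the letters of a word are permuted. By (6), $A^{-1}$ and $BA^{-1}$ are symmetric too. Write $g^\natural$ for the unique symmetric free series whose commutative image is the power series $g$. With $a=\pi(A)$, we obtain
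$$A=\big[(1/a)^\natural\big]^{-1},\qquad B=(b/a)^\natural\,\big[(1/a)^\natural\big]^{-1}.\tag{7}$$

## 5. Inner lifts

The next theorem is an analogue of Nevanlinna's theorem that an indeterminate interpolation problem has inner solutions. The linear fractional formula is the classical one. The work lies in constructing an isometric coefficient matrix.

**Theorem 4.** *Let $d\ge2$ and $b\in\mathcal H(b)$, and let $\binom BA$ be as in Theorem 2. There are a free column $C$ and $W\in\mathcal L_d$, with $\pi(C)=0$, $\pi(W)=0$ and $\|W\|<1$, such that*
$$\omega\longmapsto B_\omega=B+C\omega(I-W\omega)^{-1}A$$
*maps the closed unit ball of $\mathcal L_d$ injectively into the set of lifts of $b$. If $\omega$ is inner, then so is $B_\omega$.*

*Proof.* Let $K_0=K\cap\ker\pi$, with $K$ as in (4).

*$K_0$ is invariant under each $R_j$.* Let $v\in K_0$. Then $\pi(vZ_j)=\beta_j\pi(v)=0$. For every word $\alpha$ and letter $i$,
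$$\langle vZ_j,\Psi Z^\alpha Z_i\rangle=\delta_{ij}\langle v,\Psi Z^\alpha\rangle=0.$$
Since $f_n(0)=1$ and $vZ_j\in\ker P$, it follows from (5) that
$$\langle vZ_j,\Psi1\rangle=\langle vZ_j,\Psi f_n\rangle=\langle vZ_j,(I-P)\Psi f_n\rangle\to0 .$$
Thus $vZ_j\perp\Psi\mathcal F$, and so $vZ_j\in K_0$.

*$K_0$ contains a suitable polynomial.* Fix a unit vector $e\in\mathcal E$. The homogeneous free polynomials $p$ of degree $5$ in $Z_1,Z_2$ form a space of dimension $32$. For such $p$, the polynomial $\Phi^*(pe)$ has degree at most $5$, involves only $Z_1$ and $Z_2$, and depends linearly on $p$.

Requiring the commutative images of $p$ and $\Phi^*(pe)$ to vanish imposes at most $6+21=27$ linear conditions. So there is a solution with $\|p\|=1$, and
$$v=(pe,-\Phi^*(pe))\in K_0.$$

Since $p$ is homogeneous of norm one, left multiplication by $p$ is an isometry. Hence the free column $v$ is bounded below. Write $v=\binom CWF$ as in (F1). The outer factor $F$ is bounded below, hence invertible. Therefore $C=pe\,F^{-1}$ is bounded below, and $C^*C+W^*W=I$ gives $\|W\|<1$.

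By invariance, $\binom CW\mathcal F=v\mathcal F\subset K_0$. Hence $\pi(C)=0$ and $\pi(W)=0$, and the operator
$$U=\begin{pmatrix}B&C\\A&W\end{pmatrix}$$
is an isometry.

*The lifts.* Let $\|\omega\|\le1$ and $x\in\mathcal F$, and put $y=(I-W\omega)^{-1}Ax$. Then $U(x,\omega y)=(B_\omega x,y)$, so
$$\|x\|^2-\|B_\omega x\|^2=\|y\|^2-\|\omega y\|^2 .$$
Thus $B_\omega$ is contractive, and it is inner when $\omega$ is inner. It lifts $b$ because $\pi(C)=0$.

Finally, $C$ is injective and $A$ has dense range, so $B_\omega$ determines $Y=\omega(I-W\omega)^{-1}$. This in turn determines $\omega=Y(I+WY)^{-1}$. ∎

## 6. The tight extension

Let $\mathcal H=H^2_d$ with $d<\infty$, and let $b$ be as in Theorem A. We recall the constructions of [JM1, JM3].

For a lift $B$ of $b$, form the series $H=(1+B)(1-B)^{-1}$. Let a superscript $t$ denote reversal of words. The free Clark functional of $B$ is the positive functional determined by
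$$\mu_B(I)=\operatorname{Re}H(0),\qquad\mu_B(L^\alpha)=\tfrac12\overline{H_{\alpha^t}}\quad(\alpha\neq\emptyset).$$
It extends $\mu_b$. Distinct lifts have distinct functionals, since $\mu_B$ and $b(0)$ determine $H$. For a free polynomial $p$,
$$\mu_B\big(p(L)^*p(L)\big)=\operatorname{Re}\langle Hp^t,p^t\rangle,\tag{8}$$
where the right side is a finite sum.

Let $\mathcal Q$ be the GNS space of $\mu_B$. Let $S=(S_1,\dots,S_d)$ be the row isometry on $\mathcal Q$ induced by left multiplication by the $L_j$, and let $\xi$ be the class of $I$. For $w$ in the ball, let $c_w$ be the class of $(I-\sum_j\bar w_jL_j)^{-1}$. Put
$$\mathcal P=\overline{\operatorname{span}}\{c_w\},\qquad\mathcal P_0=\overline{\operatorname{span}}\{c_w-\xi\},\qquad\mathcal Q_0=\bigoplus_jS_j\mathcal Q.$$
We have $c_w-\xi=\sum_j\bar w_jS_jc_w$, so $\mathcal P_0\subset\mathcal Q_0$.

By [JM1, §2], the map $c_w\mapsto K(\cdot,w)$ identifies $\mathcal P$ unitarily with the Herglotz space $\mathscr L(b)$, whose kernel is
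$$K(z,w)=\frac{(1-b(z)\overline{b(w)})\,k(z,w)}{(1-b(z))(1-\overline{b(w)})}.$$
Multiplication by $1-b$ is unitary from $\mathscr L(b)$ onto $\mathcal H(b)$.

Let $V:\mathcal P^d\to\mathcal P$ be the partial isometry that sends $(\bar w_jc_w)_j$ to $c_w-\xi$ and vanishes on the orthogonal complement of these tuples. The tight extension is defined in [JM1, §3] by
$$\nu_b(L^\alpha)=\langle V^\alpha\xi,\xi\rangle .$$

**Proposition 5.** *If $b\in\mathcal H(b)$, then the extremal lift $B$ is the tight lift.*

*Proof.* Put $b_0=b(0)$ and $\kappa=\delta/|1-b_0|^2$.

Let $p$ be a free polynomial with $p(0)=1$. For $0<r<1$, put $x=(I-rB)^{-1}p^t$. Then
$$\operatorname{Re}\langle(I+rB)(I-rB)^{-1}p^t,p^t\rangle=\|x\|^2-r^2\|Bx\|^2\ge\|Ax\|^2\ge\frac{\delta}{|1-rb_0|^2}.$$
Letting $r\to1$ and using (8) gives $\operatorname{dist}(\xi,\mathcal Q_0)^2\ge\kappa$.

The reproducing kernel of $\mathcal H(b)$ at $0$ is $k^b_0=1-\bar b_0b$. Hence $1-b=k_0^b-(1-\bar b_0)b$ lies in $\mathcal H(b)$, and expanding its norm gives
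$$\|1\|_{\mathscr L(b)}^2=\|1-b\|_b^2=|1-b_0|^2(1+\|b\|_b^2)=1/\kappa .$$
In $\mathscr L(b)$, the orthogonal complement of $\mathcal P_0$ consists of the constants, and $\xi$ is the kernel at $0$. Therefore $\operatorname{dist}(\xi,\mathcal P_0)^2=\|1\|_{\mathscr L(b)}^{-2}=\kappa$.

Since $\mathcal P_0\subset\mathcal Q_0$, the two distances are equal, and $\xi$ has the same projection onto both spaces. Let $\eta$ be $\xi$ minus this projection. Then $\mathcal P=\mathbb C\eta\oplus\mathcal P_0$ and $\eta\perp\mathcal Q_0$. It follows that
$$S_j^*\eta=0=V_j^*\eta,\qquad S_j^*(c_w-\xi)=\bar w_jc_w=V_j^*(c_w-\xi).$$
Thus $S_j^*|_{\mathcal P}=V_j^*$, and
$$\mu_B(L^\alpha)=\langle S^\alpha\xi,\xi\rangle=\langle V^\alpha\xi,\xi\rangle=\nu_b(L^\alpha).\qquad∎$$

**Proof of Theorem A.** By [JM1, §3], condition (a) is equivalent to $b\in\mathcal H(b)$, and hence to $\delta>0$.

Theorem 2 gives (a)⇒(b), and together with Proposition 5 it gives (a)⇒(d). The implication (d)⇒(c) is trivial, and (c)⇒(a) is Lemma 1(3).

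For (b)⇒(a), we may assume $b\ne0$. Let $p$ be the nonzero homogeneous part of $b$ of lowest degree. Homogeneous polynomials of different degrees are orthogonal, so $M_b^*p=\|p\|^2\cdot1$. Since $p\in\operatorname{ran}D_*$ and $M_b^*D_*=DM_b^*$, we get $1=Dg$ for some $g$. Then
$$|u(0)|^2\le\|g\|^2\|Du\|^2=\|g\|^2(\|u\|^2-\|bu\|^2)$$
for all $u$, so $\delta>0$.

Now let $d\ge2$. If $b$ is quasi-extreme, then $\mu_b$ has only one extension [J, JM1], so (e) and (f) both fail.

If (a) holds, apply Theorem 4 to the unimodular constants $\omega=\lambda$. This gives a norm-continuous family of distinct inner lifts, which proves (e). Since $C(0)=W(0)=0$, each coefficient of $B_\lambda$ is a polynomial in $\lambda$, and the constant term is $b_0$. Hence each coefficient of $(1+B_\lambda)(1-B_\lambda)^{-1}$ is a polynomial in $\lambda$. Its mean over the circle is its value at $\lambda=0$. Since $B_0=B$ is the tight lift, this proves (1).

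So $\nu_b$ is the barycenter of a probability measure, other than a point mass, on the weak-* compact convex set of extensions. Such a barycenter is not an extreme point, which proves (f). ∎

**Proof of Corollary B.** The complete Pick property means that $1-1/k=\sum_{n\ge1}t_n\langle z,w\rangle^n$ with all $t_n\ge0$. Here $t_1=c_1>0$. So the $\beta_j$ can be chosen to be multiples of monomials, with every coordinate function occurring. The polynomials in the $\beta_j$ are then the ordinary polynomials.

If $b$ is non-extreme, then $b\pm a$ are contractive for some $a\ne0$. By the parallelogram law, $\binom ba$ is contractive. By (F2) and Lemma 1, $b\in\mathcal H(b)$, and Theorem 2 gives density.

Conversely, suppose $\mathcal H(b)$ contains the polynomials. The proof of (b)⇒(a) gives $\delta>0$, and Lemma 1(2) gives $a\ne0$ with $\binom ba$ contractive. By Hartz's theorem [H, Theorem 4.6], the existence of such an $a$ in a normalized complete Pick space implies that $b$ is not extreme. ∎

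## 7. Two counterexamples in the Fock space

Let $d\ge2$, and write $\|\cdot\|_2$ for the norm of the Hardy space $H^2$ of the disc. The isometries $L_1^nL_2$, $n\geq0$, have orthogonal ranges. Hence
$$\|h(Z_1)Z_2x\|=\|h\|_2\|x\|\qquad(h\in H^2,\ x\in\mathcal F).\tag{9}$$

### Proof of Theorem C(1)

*One-variable data.* Let $\zeta_0=-1$ and $\zeta_m=e^{i/m}$ for $m\ge1$. These points together with $1$ form a closed set of measure zero. By the Rudin–Carleson theorem, there are functions $\varphi_k$ in the disc algebra with
$$\|\varphi_k\|_\infty=2^{-k},\qquad\varphi_k(\zeta_m)=2^{-k}\delta_{km}\qquad(k,m\ge0).$$

Fix $m\ge1$, and let $s_r$ be the normalized Szegő kernel at $r\zeta_m$. Since $|s_r|^2$ is a Poisson kernel, $\|\varphi_ks_r\|_2\to|\varphi_k(\zeta_m)|$ as $r\to1$. By dominated convergence, $\sum_{k\ne m}\|\varphi_ks_r\|_2\to0$. So for $r$ near $1$, a suitable multiple $p_m$ of $s_r$ satisfies
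$$\|\varphi_mp_m\|_2=1,\qquad\sum_{k\ge0,\ k\ne m}\|\varphi_kp_m\|_2<\frac1m.\tag{10}$$
By (9), $\Theta_m=(\varphi_mp_m)(Z_1)Z_2$ is inner.

*The operator.* Let $\mathcal K$ be the Hilbert space inductive limit of the isometries
$$\mathcal F\xrightarrow{\Theta_1}\mathcal F\xrightarrow{\Theta_2}\mathcal F\longrightarrow\cdots.$$
It comes with isometries $J_m:\mathcal F\to\mathcal K$, $m\ge0$, satisfying $J_{m-1}=J_m\Theta_m$. Define
$$Y=\sum_{m\ge1}J_m\,\varphi_m(L_1),\qquad T=\tfrac14\big(\varphi_0(L_1)^*\varphi_0(L_1)+Y^*Y\big).$$
Then $\|Y\|\le1$ and $0\le T\le\frac12I$. Also $T\ge A_0^*A_0$ for $A_0=\frac12\varphi_0(L_1)\ne0$.

For $m>k$ we have $J_m^*J_k=\Theta_m\cdots\Theta_{k+1}\in\mathcal L_d$. So $T$ is a norm-convergent sum of operators $G^*G'$ with $G,G'\in\mathcal L_d$. Each of these is multi-Toeplitz, because $R_i^*G^*G'R_j=G^*R_i^*R_jG'$. Hence $T$ is multi-Toeplitz.

*$T$ is not factorable.* Put
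$$u_m=p_m(Z_1)Z_2\,\Theta_{m-1}\cdots\Theta_1\in\mathcal F .$$
Every word occurring in $u_m$ has length at least $m$. By (9), $\|\varphi_k(L_1)u_m\|=\|\varphi_kp_m\|_2$ for all $k$. Moreover,
$$J_m\varphi_m(L_1)u_m=J_m\Theta_m\cdots\Theta_11=J_01 .$$
It follows from (10) that $\varphi_0(L_1)u_m\to0$ and $Yu_m\to J_01$. Hence $T^{1/2}u_m$ is a Cauchy sequence, and its limit $g$ has norm $\frac12$.

Suppose $T=A^*A$ for a free column $A$. Then $Au_m$ is also Cauchy, with a limit of norm $\frac12$. But $Au_m$ is supported on words of length at least $m$, so its limit is $0$. This is a contradiction.

*Failure of density.* Since $I-T\geq\frac12I$, (F4) gives $I-T=B^*B$ with $B\in\mathcal L_d$ bounded below. With $D_*=(I-BB^*)^{1/2}$, we have
$$D_*Bu_m=BT^{1/2}u_m\to Bg\ne0 .$$
In particular $Bg\in\overline{\operatorname{ran}}\,D_*$. Let $p=D_*y$ be a free polynomial in $\mathcal H(B)$, with $y\in\overline{\operatorname{ran}}\,D_*$. Then
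$$\langle p,D_*Bg\rangle_{\mathcal H(B)}=\langle y,Bg\rangle=\lim_m\langle p,Bu_m\rangle=0 .$$
So $D_*Bg$ is a nonzero element of $\mathcal H(B)$ orthogonal to all such polynomials. ∎

By Lemma 1(3), for finite $d$ this $B$ is a lift of a multiplier of $H^2_d$ that is not quasi-extreme. Thus "the tight lift" in Theorem A(d) cannot be replaced by "every lift".

### Proof of Theorem C(2)

Enumerate all words as $\alpha_1,\alpha_2,\dots$, and put
$$w_n=Z_2Z_1^nZ_2,\qquad G=\sum_{n\ge1}2^{-n}Z^{\alpha_n}w_n\in\mathcal L_d .$$
By (F1), factor
$$\binom G{1-Z_1}=\binom BAF$$
with $\binom BA$ inner. Then $B^*B+A^*A=I$, and $A\ne0$ because $AF=1-Z_1$.

Suppose $C\in\mathcal L_d$ and $\|B\pm C\|\le1$. We show that $C=0$. Averaging the two inequalities $(B\pm C)(B\pm C)^*\le I$ gives $BB^*+CC^*\le I$. Hence
$$B^*CC^*B\le B^*B-(B^*B)^2\le I-B^*B=A^*A .$$
Applying this to $Fu$ gives
$$\|C^*Gu\|\le\|(1-Z_1)u\|\qquad(u\in\mathcal F).\tag{11}$$

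Take $u=1+Z_1+\dots+Z_1^{N-1}$. Reading words from the right, we see that
$$Z^{\alpha_m}w_mZ_1^j=Z^\gamma w_nZ_1^l\iff j=l,\quad m=n,\quad\gamma=\alpha_n .$$
Therefore $\langle Gu,Cw_nu\rangle=2^{-n}N\,\overline{C_{\alpha_n}}$. By (11),
$$2^{-n}N\,|C_{\alpha_n}|\le\|C^*Gu\|\,\|w_nu\|\le\sqrt{2N}.$$
Letting $N\to\infty$ gives $C_{\alpha_n}=0$ for every $n$. So $C=0$, and $B$ is an extreme point. ∎
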